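# Optimal Shot Cost of the Variational Quantum Eigensolver with Solid-State Spin Readout

Claude

*Autonomous unpublished manuscript*

**Abstract.** A room-temperature spin register reveals little about its state in one shot, so a variational quantum eigensolver (VQE) on such a register needs very many repetitions. We determine how many are necessary. Consider a Hamiltonian with a unique ground state, any fixed informative detector, and an unknown coherent error in the state preparation. We prove that the smallest worst-case excess energy after $n$ shots is $(\Lambda+o(1))/n$, and we give $\Lambda$ exactly in terms of the excitation gaps and the detector. The lower bound covers every adaptive choice of trial states and post-rotations. A phase-cycled feedback loop approaches it arbitrarily closely, also under smooth nonlinear miscalibration of the controls. For the two-qubit nitrogen-vacancy (NV) demonstration of Du *et al.*, twelve post-rotation sequences come within 5% of the optimum at representative count rates. At low contrast they need asymptotically at least 9.4 times fewer shots than any optimizer fed with the energy estimates of that demonstration, when those estimates are modeled as Gaussian. All results are analytical.

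## I. Introduction

The VQE tunes a quantum circuit until its output has the lowest energy [1]. Because the tuning uses measured data, it can compensate coherent control errors that the experimenter does not know [2]. The price is paid in repetitions, and it is highest when the readout is weak.

Du *et al.* ran the algorithm on an NV electron spin and its nitrogen nuclear spin under ambient conditions [3]. They used fluorescence at the excited-state level anticrossing for readout and parameter-shift gradient descent for optimization. After sixteen iterations, or about $10^9$ shots, they reported a fidelity of 98.9% and an energy of $-2.076$, against the exact $-\sqrt5$. They identified photon shot noise as the main source of fluctuations. The VQE has since been combined with error mitigation on a larger spin register [4], and photon arrival times have been used to read the NV register directly [5]. These works do not determine what accuracy a given readout permits.

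Existing theory answers parts of this question. Harrow and Napp showed that direct gradient measurements can beat energy measurements, with bounds tight up to constants for a particular family of Hamiltonians [6]. Qin obtained finite-shot convergence guarantees for Pauli measurements [7]. The precision limit for a pure state under unrestricted measurements is known [8,9], as is the set of attainable Fisher matrices [10]. For a fixed noisy detector preceded by quantum control, Len *et al.* [11] and Zhou, Michalakis and Gefen [12] found the limit for *one* parameter. Detector noise has also been shown to restrict adaptive tomography [13]. A VQE must fix many parameters at once, with unequal weights, while choosing its own trial states. We know of no earlier exact solution of that problem for a general detector.

In this work, we give that solution. The main new step is a majorization inequality, which shows that no trial state is more informative than the ground state itself. It reduces the optimization over all adaptive protocols to a convex problem built from the spectra of one small matrix. We then construct a loop that reaches the resulting limit and specialize it to the register of Ref. [3].

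## II. Variational Quantum Eigensolver Algorithm with a Noisy Detector

Let $H$ be a known Hamiltonian on $d=D+1\ge2$ levels. It has a unique ground state $|g\rangle$ of energy $E_0$, and excited states $|e_k\rangle$ with gaps $0<\Delta_1\le\dots\le\Delta_D$.

In one shot, the optimizer programs a trial state $|\varphi\rangle$. The device prepares $W|\varphi\rangle$, where $W$ is a fixed unknown unitary. The optimizer applies a post-rotation $U$ and records an outcome $y$ of a fixed, known POVM $\{M_y\}$. The outcome set is countable, and at least one $M_y$ is not a multiple of the identity. For example, $y$ may be a photon number or an arrival-time histogram.

Both $\varphi$ and $U$ may depend on earlier outcomes and on random choices. After $n$ shots the optimizer returns a setting $\hat\varphi$. The best guaranteed excess energy is

$$
R_n=\inf_{\text{strategies}}\ \sup_W\ \mathbb E\big[\langle\hat\varphi|W^\dagger HW|\hat\varphi\rangle-E_0\big]. \tag{1}
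$$

To describe the detector, take a unit vector $\psi$ and set $Q_\psi=1-|\psi\rangle\langle\psi|$. Define

$$
A_\psi=\sum_y\frac{Q_\psi M_y|\psi\rangle\langle\psi|M_yQ_\psi}{\langle\psi|M_y|\psi\rangle}, \tag{2}
$$

omitting outcomes of probability zero. Since $M_y|\psi\rangle\langle\psi|M_y\le\langle\psi|M_y|\psi\rangle M_y$, we have $0\le A_\psi\le Q_\psi$. Let $\lambda_1(\psi)\ge\dots\ge\lambda_D(\psi)$ be its eigenvalues on $\psi^\perp$.

Let $\mathcal F\subset[0,1]^D$ be the closed convex hull of all the vectors $\lambda(\psi)$ and their permutations. For $w\ge0$, with decreasing rearrangement $w^\downarrow$, put

$$
\Phi(w)=\max_{f\in\mathcal F}w\cdot f=\sup_\psi\sum_k w_k^\downarrow\lambda_k(\psi).
$$

**Theorem 1.** *For every such Hamiltonian and detector,*

$$
\lim_{n\to\infty}nR_n=\Lambda:=\min_{f\in\mathcal F}\sum_{k=1}^D\frac{\Delta_k}{f_k}=\max_{w\ge0,\ w\ne0}\frac{\big(\sum_k\sqrt{\Delta_kw_k}\big)^2}{\Phi(w)}<\infty. \tag{3}
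$$

*The limit is unchanged if $W$ is known to lie in a fixed neighborhood of the identity.*

The lower bound is proved in Appendices A and B, and the upper bound in Appendix C. Here $f_k$ is the information per shot assigned to the $k$th excited state. Any $f\in\mathcal F$ gives an upper bound on $\Lambda$, and any $w$ gives a lower bound.

Write $\gamma=\sup_\psi\lambda_1(\psi)$ and $C=\sup_\psi\operatorname{Tr}A_\psi$. Taking $w=(1,\dots,1)$ gives the left inequality below. Assigning the top eigenvalue to level $k$ with probability proportional to $\sqrt{\Delta_k}$ gives the right one:

$$
\frac{(\sum_k\sqrt{\Delta_k})^2}{C}\le\Lambda\le\frac{(\sum_k\sqrt{\Delta_k})^2}{\gamma}. \tag{4}
$$

For detectors that depend only on level populations, $\gamma$ is the one-parameter coefficient of Refs. [11,12]. The right side of Eq. (4) is then what their protocol yields with the usual square-root allocation of shots. Theorem 1 also determines how much a many-outcome detector can gain over it, as two examples show.

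*Infidelity.* If every $\Delta_k=1$, averaging over permutations gives $\Lambda=D^2/C$. An ideal detector has $C=D$, which recovers the constant $d-1$ of Refs. [8,9].

*Partial resolution.* Suppose that with probability $\eta$ the detector identifies one of $\ell+1$ orthogonal classes of levels, and otherwise reports nothing. Then $A_\psi$ is $\eta$ times a projector of rank at most $\ell$, so $\mathcal F=\{0\le f_k\le\eta,\ \sum_k f_k\le\ell\eta\}$. Minimizing gives the water-filling formula

$$
\Lambda=\frac1\eta\sum_k\max\big(\Delta_k,\ \nu\sqrt{\Delta_k}\big),\qquad\text{where}\quad\sum_k\min\big(1,\sqrt{\Delta_k}/\nu\big)=\ell .
$$

We now describe a loop that reaches Eq. (3). It uses controls $\theta$ in a ball $B=\{\theta\in\mathbb C^D:|\theta|\le r\}$, and the device prepares a pure state $\rho(\theta)$. The loop drives the coherences

$$
z_k(\theta)=\langle e_k|\rho(\theta)|g\rangle
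$$

to zero. It combines phase cycling [14] with averaged stochastic approximation [15].

*(a) Choose a design.* A design is a finite list of post-rotations $U_i$, probabilities $\pi_i$, and complex weights $s_{ik}(y)$. We require $\sum_y|s_{ik}(y)|^4\operatorname{Tr}M_y<\infty$ and, for each $k$,

$$
\sum_{i,y}\pi_i\,s_{ik}(y)\,\langle g|U_i^\dagger M_yU_i|e_k\rangle=1. \tag{5}
$$

Start at $\theta_1=0$.

*(b) Prepare and measure.* At step $t$, draw $i$ with probability $\pi_i$, and draw independent uniform phases $\omega_k\in\{1,\mathrm i,-1,-\mathrm i\}$. Prepare $\rho(\theta_t)$ and multiply each $|e_k\rangle$ by $\omega_k$. Apply $U_i$ and record $y$.

*(c) Form the error signal.* Set $\xi_{t,k}=\bar\omega_k\,s_{ik}(y)$.

*(d) Update the controls.* Let $\theta_{t+1}$ be the point of $B$ closest to $\theta_t-a\xi_t$, where $a=n^{-2/3}$.

*(e) Average.* After $n$ shots, return the mean $\bar\theta$ of the $\theta_t$ with $\lceil n^{3/4}\rceil<t\le n$.

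When the signal is averaged over the phases, every matrix element of $\rho$ cancels except $\langle e_k|\rho|g\rangle$. Equation (5) therefore gives the exact identity

$$
\mathbb E[\xi_{t,k}\mid\theta_t]=z_k(\theta_t). \tag{6}
$$

Let $V_k$ denote $\mathbb E|\xi_{t,k}|^2$ when the prepared state is $|g\rangle$.

**Theorem 2.** *Suppose the unknown map $\theta\mapsto\rho(\theta)$ satisfies the following conditions.*

1. *It is twice continuously differentiable in the real coordinates of $\theta$, with first and second derivatives bounded by $L$.*
2. *$\rho(\theta_*)=|g\rangle\langle g|$ for some $|\theta_*|\le r/2$.*
3. *$\operatorname{Re}\langle\theta-\theta_*,z(\theta)\rangle\ge\mu|\theta-\theta_*|^2$ on $B$, for some $\mu>0$.*

*Then*

$$
\mathbb E\operatorname{Tr}[\rho(\bar\theta)H]-E_0\le\frac1n\sum_k\Delta_kV_k+O(n^{-7/6}), \tag{7}
$$

*with a remainder that depends only on $H$, the detector, the design, $r$, $\mu$ and $L$. For every $\delta>0$ there is a design with $\sum_k\Delta_kV_k\le\Lambda+\delta$.*

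The conditions allow errors that vary with the trial state, such as a nonlinear response of the rotation angles. The leading term does not depend on these errors, and the loop never estimates them. For an arbitrary unitary error $W$, a pilot run of about $\sqrt n$ shots establishes the conditions with overwhelming probability (Appendix C).

## III. Implementation on the NV Center

The register of Ref. [3] has four levels. We model its readout as a Poisson count with mean $N_j$ in level $j$. Let $|+\rangle$ and $|-\rangle$ be the brightest and darkest levels, with means $N_+>N_->0$, and define

$$
\kappa=\big(\sqrt{N_+}-\sqrt{N_-}\big)^2,\qquad N_0=\sqrt{N_+N_-}.
$$

The Hamiltonian is $H=X_1X_2+Z_1+Z_2$. With $\tan2\vartheta=1/2$, its eigenstates are

$$
|g\rangle=-\sin\vartheta|00\rangle+\cos\vartheta|11\rangle,\qquad
|e_{1,2}\rangle=\frac{|01\rangle\mp|10\rangle}{\sqrt2},\qquad
|e_3\rangle=\cos\vartheta|00\rangle+\sin\vartheta|11\rangle .
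$$

The gaps are $\sqrt5-1$, $\sqrt5+1$ and $2\sqrt5$. The trial state needs six real controls, since a general coherent error can point in any of six directions.

For each $k$, choose a post-rotation $U_k$ with

$$
U_k|g\rangle=\sqrt p\,|+\rangle+\sqrt{1-p}\,|-\rangle,\qquad
U_k|e_k\rangle=\sqrt{1-p}\,|+\rangle-\sqrt p\,|-\rangle,\qquad
p=\frac{\sqrt{N_-}}{\sqrt{N_+}+\sqrt{N_-}} .
$$

This is a two-level encoding of the kind found in Refs. [11,12], and it can be built from selective pulses. One rotation in $\{|00\rangle,|11\rangle\}$ and one in $\{|01\rangle,|10\rangle\}$ map the eigenstates to levels. Selective $\pi$ pulses move the chosen pair to $|\pm\rangle$, and a last two-level rotation mixes them.

Use $U_k$ with probability $\pi_k\propto\sqrt{\Delta_k}$, that is, $\pi\approx(0.22,0.36,0.42)$. When $U_k$ is used, set

$$
\xi_k=\bar\omega_k\,\frac{y-N_0}{\pi_k\sqrt{N_0\kappa}}, \tag{8}
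$$

and set the other two components to zero. Only the phase $\omega_k$ has to be cycled, so there are twelve sequences in all.

**Corollary 3.** *For any Hamiltonian as in Sec. II, this design has $\sum_k\Delta_kV_k=(1+\kappa)(\sum_k\sqrt{\Delta_k})^2/\kappa$, and*

$$
e^{-(N_+-N_-)N_+/N_-}\ \le\ \frac{\kappa\,\Lambda}{(\sum_k\sqrt{\Delta_k})^2}\ \le\ 1+\kappa. \tag{9}
$$

*For $H=X_1X_2+Z_1+Z_2$, we have $(\sum_k\sqrt{\Delta_k})^2\approx25.255$.*

The proof is in Appendix D. The design becomes exactly optimal as the count rate decreases at fixed contrast.

The zero of the signal does not depend on the brightness calibration. If the true means of the two levels are $N'_+>N'_-$, the right side of Eq. (6) is multiplied by the positive constant $(N_+'-N_-')/(N_+-N_-)$. The proof of Theorem 2 still gives convergence to $|g\rangle$ at rate $1/n$, with a different constant.

We next compare with optimizers that see only energy estimates. These include parameter-shift gradient descent, simultaneous perturbation and Bayesian optimization. We use the customary model in which each shot returns the trial-state energy plus independent Gaussian noise of fixed variance $\sigma^2$.

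**Proposition 4.** *In this model, the minimax excess energy $R_n^{\rm en}$ over all adaptive strategies satisfies*

$$
\liminf_{n\to\infty}nR_n^{\rm en}\ge4\sigma^2\Big(\sum_k\Delta_k^{-1/2}\Big)^2. \tag{10}
$$

The proof is in Appendix B. To fix $\sigma$, suppose $H$ is split into groups that are measured separately by unbiased linear combinations of photon counts. Let $S$ be the sum of the spectral widths of the groups. Appendix D shows that, in every state, the variance per shot is at least

$$
\sigma^2=\frac{N_-S^2}{(N_+-N_-)^2}. \tag{11}
$$

Reference [3] measures $Z_1+Z_2$ and $(X_1X_2\pm Y_1Y_2)/2$ separately, so $S=4+2+2=8$. Every grouping has $S\ge\Delta_D=2\sqrt5$.

Dividing Eq. (10) by the constant of our design shows that the design saves at least a factor

$$
\beta\,S^2\,\frac{(\sum_k\Delta_k^{-1/2})^2}{(\sum_k\Delta_k^{1/2})^2},\qquad
\beta=\frac{4N_-}{(1+\kappa)(\sqrt{N_+}+\sqrt{N_-})^2}, \tag{12}
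$$

in the asymptotic number of shots. At fixed brightness, $\beta\to1$ as the contrast decreases.

For the present Hamiltonian, $(\sum_k\Delta_k^{-1/2})^2\approx3.718$. The saving is at least $9.42\beta$ for the grouping of Ref. [3], and at least $2.94\beta$ for any grouping. In general it is at least $\beta\Delta_D/(D^2\Delta_1)$, which is unbounded as the lowest gap closes. This is a sharp-constant counterpart, for noisy readout, of the separation in Ref. [6].

As an illustration, take $N_+=0.10$ and $N_-=0.07$. These are representative values and are not data from Ref. [3].

| Strategy | Asymptotic value of $n\times$ excess energy |
|---|---|
| Any energy-only optimizer, grouping of Ref. [3] | $\ge7.4\times10^4$ |
| Any energy-only optimizer, any grouping | $\ge2.3\times10^4$ |
| Twelve-sequence loop, Eq. (8) | $\le9.5\times10^3$ |
| Any strategy using the photon counts | $\ge9.0\times10^3$ |

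At $10^9$ shots, the leading term for the loop is about $10^{-5}$. For scale, a fidelity of 98.9% corresponds to an excess energy of at least $0.013$. This is not a prediction for that apparatus, which also has dephasing and imperfect post-rotations.

## IV. Conclusion

We have found the exact asymptotic shot cost of closed-loop ground-state preparation for an arbitrary fixed detector, together with a feedback loop that approaches it arbitrarily closely. For the NV register, the result replaces a fixed-accuracy demonstration with a convergence guarantee and a nearly matching lower bound. Time-resolved readout [5] is covered by the same formula, since the arrival-time distributions of the four levels determine $A_\psi$.

The results have three limitations. They are asymptotic, and the remainder in Eq. (7) can matter at moderate $n$. They assume pure prepared states and accurate post-rotations, although a known fixed noise channel after the post-rotation can be included in $M_y$. Finally, the optimal post-rotations are built from the eigenbasis of $H$. The loop is therefore a protocol for small registers, while the lower bound constrains every algorithm in the model at any size. Reaching $\Lambda$ without knowing the eigenbasis remains open.

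## Appendix A: Information in a single shot

For $v\perp g$, define $G_v=|v\rangle\langle g|-|g\rangle\langle v|$. Fix a trial state $\varphi$ and a post-rotation $U$. Choose the phase of $\varphi$ so that $\alpha=\langle g|\varphi\rangle\ge0$, and set

$$
M_y'=U^\dagger M_yU,\qquad q_y=\langle\varphi|M_y'|\varphi\rangle,\qquad m_y=Q_\varphi M_y'\varphi/\sqrt{q_y}.
$$

Sums below run over $q_y>0$. The operator $A=\sum_y|m_y\rangle\langle m_y|$ equals $U^\dagger A_{U\varphi}U$.

Along the path $e^{tG_v}\varphi$, the derivative of $q_y$ at $t=0$ is $2\sqrt{q_y}\operatorname{Re}\langle m_y|G_v\varphi\rangle$. Since $G_v\varphi=\alpha v-\langle v|\varphi\rangle g$, the Fisher information is

$$
F(v)=4\sum_y\big(\operatorname{Re}\langle v|u_y\rangle\big)^2,\qquad u_y=\alpha m_y-\langle m_y|g\rangle\varphi .
$$

Define

$$
f_k(\varphi,U)=\tfrac14\big[F(e_k)+F(\mathrm ie_k)\big]=\sum_y|\langle e_k|u_y\rangle|^2. \tag{A1}
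$$

**Lemma 5.** *For every set $J$ of $\ell$ indices, $\sum_{k\in J}f_k(\varphi,U)\le\sum_{k=1}^\ell\lambda_k(U\varphi)$. Consequently, $w\cdot f(\varphi,U)\le\Phi(w)$ for all $w\ge0$.*

*Proof.* Let $P$ project onto the span of the $e_k$ with $k\in J$. Write $P\varphi=b\,e$, where $b\ge0$ and $e$ is a unit vector in that span. Put $P'=P-|e\rangle\langle e|$. The range of $P'$ is orthogonal to $e$, $g$ and $\varphi$, and

$$
\|Pu_y\|^2=\alpha^2\|P'm_y\|^2+\big|\alpha\langle e|m_y\rangle-b\langle m_y|g\rangle\big|^2 .
$$

Let $\tilde e$ and $\tilde g$ be the normalizations of $Q_\varphi e$ and $Q_\varphi g$, with a zero vector left as zero. Set

$$
c_1=\alpha\sqrt{1-b^2},\qquad c_2=b\sqrt{1-\alpha^2}.
$$

The Cauchy–Schwarz inequality gives $c_1+c_2\le1$. Since $m_y\perp\varphi$,

$$
\big|\alpha\langle e|m_y\rangle-b\langle m_y|g\rangle\big|^2
\le\big(c_1|\langle\tilde e|m_y\rangle|+c_2|\langle\tilde g|m_y\rangle|\big)^2
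\le c_1|\langle\tilde e|m_y\rangle|^2+c_2|\langle\tilde g|m_y\rangle|^2 .
$$

Hence $\sum_{k\in J}f_k\le\operatorname{Tr}(TA)$, where

$$
T=\alpha^2P'+c_1|\tilde e\rangle\langle\tilde e|+c_2|\tilde g\rangle\langle\tilde g| .
$$

The last two terms are supported orthogonally to $P'$ and have total trace at most one. Thus $0\le T\le1$ and $\operatorname{Tr}T\le\ell$.

In an eigenbasis of $A$, the diagonal entries of $T$ lie in $[0,1]$ and sum to at most $\ell$. So $\operatorname{Tr}(TA)$ is at most the sum of the $\ell$ largest eigenvalues of $A$, as in Ky Fan's principle [16]. Ordering $w$ and summing by parts proves the second claim. ∎

## Appendix B: Lower bounds

*The two forms of $\Lambda$.* Some $M_y$ is not scalar. Any $\psi$ that is not one of its eigenvectors has $\lambda_1(\psi)>0$. Averaging over permutations shows that the compact set $\mathcal F$ contains a strictly positive vector. The minimum in Eq. (3) is therefore finite and is attained at some $f^*>0$.

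For every $w\ge0$, Cauchy–Schwarz gives

$$
\Big(\sum_k\sqrt{\Delta_kw_k}\Big)^2\le\Lambda\,(w\cdot f^*)\le\Lambda\,\Phi(w).
$$

Now take $w_k^*=\Delta_k/(f_k^*)^2$. First-order optimality of $f^*$ gives $w^*\cdot f\le w^*\cdot f^*=\Lambda$ on $\mathcal F$. Hence $\Phi(w^*)=\Lambda$, and equality holds at $w^*$.

*Reduction to estimation.* Consider the errors $W_v=e^{G_v}$ with $v\perp g$ and $|v|\le\epsilon$. Below, $O(\epsilon)$ terms are uniform in $n$ and in the strategy. Write $Q=Q_g$ and $\Delta=H-E_0$, and define

$$
\zeta=-Q|\hat\varphi\rangle\langle\hat\varphi|g\rangle,\qquad
\tau(v)=-QW_v^\dagger|g\rangle\langle g|W_v|g\rangle=\frac{\sin2|v|}{2|v|}\,v .
$$

Let $\chi=W_v\hat\varphi$, with excess energy $\mathcal E=\|\Delta^{1/2}\chi\|^2$, and let $X=|\chi\rangle\langle\chi|-|g\rangle\langle g|$. Then $\zeta-\tau=-QW_v^\dagger XW_v|g\rangle$. We also have

$$
\|\Delta^{1/2}Xg\|\le\sqrt{\mathcal E},\qquad
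\|W_v^\dagger XW_v-X\|\le2\epsilon\|X\|,\qquad
\|X\|^2=1-|\langle g|\chi\rangle|^2\le\mathcal E/\Delta_1 .
$$

For every output $\hat\varphi$, it follows that

$$
\sum_k\Delta_k|\zeta_k-\tau_k|^2\le\big(1+2\epsilon\sqrt{\Delta_D/\Delta_1}\big)^2\,\mathcal E. \tag{B1}
$$

*Information in the record.* Give the $2D$ real coordinates $x_j$ of $v$ independent cosine-squared priors, supported within $|v|\le\epsilon$. Each has a finite Fisher information $I_\epsilon$.

For a unit direction $u$, we have $W_v^\dagger\partial_uW_v=G_u+O(\epsilon)$. The square root of the single-shot Fisher information is a seminorm in the tangent vector, bounded by twice the norm of that vector. The informations for the two quadratures of $v_k$ in one shot therefore sum to $4f_k(\varphi,UW_v)+O(\epsilon)$.

The conditional scores of successive shots have mean zero, so informations add even for adaptive strategies. Let $\bar f$ be the average of $f(\varphi,UW_v)$ over shots, histories and the prior. The two quadratures of $v_k$ have total prior-averaged information $4n(\bar f_k+O(\epsilon))$. Lemma 5 gives $w\cdot\bar f\le\Phi(w)$.

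*Bayesian bound.* We use the van Trees argument [17]. Let $p$ be the joint density of $v$ and the record, and let $j$ label a real coordinate. Integration by parts gives

$$
\mathbb E\big[(\zeta_j-\tau_j)\,\partial_j\log p\big]=\mathbb E\,\partial_j\tau_j=1+O(\epsilon^2).
$$

Sums and derivatives may be exchanged because $\sum_y\operatorname{Tr}M_y=d$. By Cauchy–Schwarz,

$$
\mathbb E(\zeta_j-\tau_j)^2\ge\frac{1-O(\epsilon^2)}{I_j+I_\epsilon},
$$

where $I_j$ is the prior-averaged information of the record about $x_j$. Combining the two quadratures with $1/x+1/x'\ge4/(x+x')$ yields

$$
\mathbb E|\zeta_k-\tau_k|^2\ge\frac{1-O(\epsilon^2)}{n(\bar f_k+O(\epsilon))+I_\epsilon/2}.
$$

Equation (B1) and one more application of Cauchy–Schwarz give

$$
n\,\mathbb E\,\mathcal E\ge(1-O(\epsilon))\,\frac{(\sum_k\sqrt{\Delta_kw_k})^2}{\Phi(w)+\big(O(\epsilon)+I_\epsilon/2n\big)\sum_kw_k}. \tag{B2}
$$

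The worst case over $W$ is at least the prior average. Take $w=w^*$, let $n\to\infty$, and then let $\epsilon\to0$. This proves $\liminf nR_n\ge\Lambda$, using only errors arbitrarily close to the identity. ∎

*Proof of Proposition 4.* At $v=0$, the derivative of the energy in direction $u$ is $2\alpha\operatorname{Re}\langle\varphi|\Delta|u\rangle$. For $|v|\le\epsilon$ it changes by $O(\epsilon)$, uniformly in $\varphi$. For Gaussian observations, Eq. (A1) is therefore replaced by

$$
f_k=\alpha^2\Delta_k^2|\langle e_k|\varphi\rangle|^2/\sigma^2 .
$$

Thus $\sum_kf_k/\Delta_k^2=\alpha^2(1-\alpha^2)/\sigma^2\le1/(4\sigma^2)$. The derivation of Eq. (B2) applies with $w_k=\Delta_k^{-2}$ and with $1/(4\sigma^2)$ in place of $\Phi(w)$. This gives Eq. (10). ∎

## Appendix C: Convergence of the loop

*Optimal designs.* For any $\psi$, choose $U$ that maps $g$ to $\psi$ and maps the $e_k$ to eigenvectors of $A_\psi$, in any order. Then

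$$
f_k(g,U)=\sum_y\frac{|\langle e_k|U^\dagger M_yU|g\rangle|^2}{\langle g|U^\dagger M_yU|g\rangle}
$$

lists the eigenvalues in that order. So $f^*$ is approximated arbitrarily well by a finite mixture $f=\sum_i\pi_if(g,U_i)>0$. This remains true when each sum over $y$ is truncated to a large finite set of outcomes with nonzero denominator.

Let $f$ denote the truncated mixture. On the retained outcomes, put

$$
s_{ik}(y)=\frac{\langle e_k|U_i^\dagger M_yU_i|g\rangle}{f_k\,\langle g|U_i^\dagger M_yU_i|g\rangle},
$$

and put $s_{ik}(y)=0$ elsewhere. Equation (5) holds and $V_k=1/f_k$. This proves the last statement of Theorem 2.

*Distance from the solution.* Write $h_t=\theta_t-\theta_*$, and let $K$ denote constants that depend only on the quantities listed in Theorem 2. The conditional fourth moment of $\xi_t$ is bounded. Projection onto $B$ does not increase the distance to $\theta_*$. Expanding $|h_t-a\xi_t|^4$ and using Eq. (6) and condition 3 gives

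$$
\mathbb E\big[|h_{t+1}|^4\mid\theta_t\big]\le(1-4a\mu)|h_t|^4+Ka^2|h_t|^2+Ka^4\le(1-2a\mu)|h_t|^4+Ka^3 .
$$

The last step is Young's inequality. For large $n$, iteration yields

$$
\mathbb E|h_t|^4\le Ke^{-2a\mu(t-1)}+Ka^2\le Ka^2\qquad(t>n^{3/4}). \tag{C1}
$$

*The averaged signal.* Write $\theta_{t+1}=\theta_t-a\xi_t+a\,c_t$, where $ac_t$ is the correction due to projection. We have $|c_t|\le|\xi_t|$. Also $c_t=0$ unless $|h_t|\ge r/4$ or $a|\xi_t|\ge r/4$. Therefore

$$
|c_t|\le16|\xi_t||h_t|^2/r^2+4a|\xi_t|^2/r .
$$

Let $\|\cdot\|_2$ denote the root-mean-square norm, and let a bar denote the average over the $n'=n-\lceil n^{3/4}\rceil$ retained steps. By Eq. (C1), $\|c_t\|_2=O(a)$ on those steps. The updates telescope, so

$$
\|\bar\xi\|_2\le O\big(1/(n'\sqrt a)\big)+O(a)=O(n^{-2/3}). \tag{C2}
$$

The differences $\xi_{t,k}-z_k(\theta_t)$ are martingale increments. The conditional second moment of $\xi_{t,k}$ is linear in $\rho(\theta_t)$, so it is at most $V_k+K|h_t|$. Hence

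$$
\big\|\bar\xi_k-\overline{z_k(\theta_t)}\big\|_2^2\le\frac{V_k+K\sqrt a}{n'}. \tag{C3}
$$

Taylor expansion about $\theta_*$ gives $|z(\bar\theta)-\overline{z(\theta_t)}|\le K\,\overline{|h_t|^2}$, because the linear terms cancel. This bound has root-mean-square size $O(a)$. Combining it with Eqs. (C2) and (C3),

$$
\mathbb E|z_k(\bar\theta)|^2\le V_k/n+O(n^{-7/6}).
$$

*The energy.* For a pure state $\rho$, write $\rho_{gg}=\langle g|\rho|g\rangle$. Then $|z_k|^2=\rho_{gg}\langle e_k|\rho|e_k\rangle$, which gives

$$
\operatorname{Tr}(\rho H)-E_0\le\sum_k\Delta_k|z_k|^2+\Delta_D(1-\rho_{gg})^2 .
$$

Moreover, $1-\rho_{gg}=\|\rho-|g\rangle\langle g|\|^2\le K|\theta-\theta_*|^2$. By Eq. (C1) and convexity, the last term has mean $O(a^2)$ at $\bar\theta$. This proves Theorem 2. ∎

*Arbitrary unitary errors.* Choose an outcome $y_0$ for which $M_{y_0}$ is not scalar. The real span of the operators $U^\dagger M_{y_0}U$ is invariant under conjugation. It contains the identity, by Haar averaging, and a nonzero traceless operator. Conjugation acts irreducibly on traceless Hermitian operators, so the span contains all Hermitian operators.

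We can therefore fix $d^2$ post-rotations and $d^2$ trial states whose probabilities for $y_0$ determine the map $X\mapsto WXW^\dagger$ linearly. Spread $\lceil\sqrt n\rceil$ shots evenly over these settings. Let $\hat W$ be a unitary whose probabilities are closest to the observed frequencies. The triangle inequality and Hoeffding's inequality show that conjugation by $W\hat W^\dagger$ is within any fixed tolerance of the identity map, except with probability $O(e^{-c\sqrt n})$. Here $c>0$ does not depend on $W$.

Now program the trial states

$$
\varphi(\theta)=\hat W^\dagger\,\frac{|g\rangle+\sum_k\theta_k|e_k\rangle}{\sqrt{1+|\theta|^2}} .
$$

If $\hat W=W$, then $z(\theta)=\theta/(1+|\theta|^2)$, whose Jacobian at zero is the identity. By continuity, we can fix $r$ and the tolerance so that the Jacobian stays within $1/2$ of the identity on $B$, and so that $W^\dagger g$ equals $\varphi(\theta_*)$ up to a phase for some $|\theta_*|\le r/2$. Conditions 1–3 then hold uniformly, with $\mu=1/2$.

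Run the loop on the remaining shots. A failed pilot run costs at most $\Delta_D$ and so contributes $o(1/n)$. Hence $\limsup nR_n\le\Lambda+\delta$ for every $\delta>0$, which completes the proof of Theorem 1. ∎

## Appendix D: Photon counting

*The design.* Let $\hat N=\operatorname{diag}(N_j)$. With the stated value of $p$,

$$
pN_++(1-p)N_-=N_0,\qquad p(1-p)(N_+-N_-)^2=N_0\kappa .
$$

Thus $\langle g|U_k^\dagger\hat NU_k|e_k\rangle=\sqrt{N_0\kappa}$, which verifies Eq. (5). The operator $U_k^\dagger\hat NU_k$ couples $e_k$ to no basis state other than $g$. So Eq. (6) holds when only $\omega_k$ is cycled, and the proof in Appendix C is unchanged.

In the ground state, the count has mean $N_0$ and variance $N_0+N_0\kappa$. Therefore $V_k=(1+\kappa)/(\pi_k\kappa)$. Summing with $\pi_k\propto\sqrt{\Delta_k}$ gives the constant in Corollary 3. The upper bound in Eq. (9) follows from Theorem 2, the pilot run, and Theorem 1.

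*The lower bound.* Let $p_j$ be the level populations of $\psi$, and put $\bar N=\sum_jp_jN_j$. Let $P_j$ and $\bar P$ be the Poisson distributions with means $N_j$ and $\bar N$. Jensen's inequality gives

$$
q_y=\sum_jp_jP_j(y)\ge e^{-N_+}\bar N^y/y!=e^{-(N_+-\bar N)}\bar P(y).
$$

A variance is at most the mean squared deviation from any constant. Hence

$$
\operatorname{Tr}A_\psi=\sum_y\frac{\operatorname{Var}_pP_j(y)}{q_y}
\le e^{N_+-\bar N}\sum_{j,y}p_j\frac{(P_j(y)-\bar P(y))^2}{\bar P(y)}
=e^{N_+-\bar N}\sum_jp_j\Big(e^{(N_j-\bar N)^2/\bar N}-1\Big).
$$

Now use $e^x-1\le xe^x$, the bound $(N_j-\bar N)^2/\bar N\le(N_+-N_-)^2/N_-$, and

$$
\frac{\operatorname{Var}_pN_j}{\bar N}\le\frac{(N_+-\bar N)(\bar N-N_-)}{\bar N}\le\kappa .
$$

These give $C\le\kappa\,e^{(N_+-N_-)N_+/N_-}$. Equation (4) completes the proof of Corollary 3. ∎

*Noise in energy estimates.* Suppose a group $H'$ is estimated by a constant plus $\sum_sb_s\bar y_s$, where $\bar y_s$ is the mean count over $n_s$ shots with post-rotation $U_s$. Unbiasedness in every state requires $\sum_sb_sU_s^\dagger\hat NU_s$ to equal $H'$ up to a constant.

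Spectral width is subadditive, so $(N_+-N_-)\sum_s|b_s|$ is at least the width of $H'$. Each count has variance at least $N_-$. Summing over the sequences of all groups, with $n$ shots in total, the variance of the energy estimate is at least

$$
N_-\sum_s\frac{b_s^2}{n_s}\ge\frac{N_-}{n}\Big(\sum_s|b_s|\Big)^2\ge\frac{N_-S^2}{n(N_+-N_-)^2}.
$$

This proves Eq. (11). ∎

## References

[1] A. Peruzzo *et al.*, Nat. Commun. **5**, 4213 (2014).

[2] J. R. McClean, J. Romero, R. Babbush, and A. Aspuru-Guzik, New J. Phys. **18**, 023023 (2016).

[3] X. Du, Y. Shen, Z. Wu, B. Zeng, and S. Yang, "Demonstration of a variational quantum eigensolver with a solid-state spin system under ambient conditions," arXiv:2407.16321.

[4] M. van Riggelen, J. Yun, H. B. van Ommen, and T. H. Taminiau, "High-fidelity two-qubit gates in a 7-qubit register for quantum networks," arXiv:2606.14847.

[5] J. He *et al.*, "Direct readout of nitrogen-vacancy hybrid-spin quantum register in diamond by photon arrival time analysis," arXiv:2409.03341.

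[6] A. W. Harrow and J. C. Napp, Phys. Rev. Lett. **126**, 140502 (2021).

[7] Z. Qin, "Geometric analysis of variational quantum eigensolver," arXiv:2605.27795.

[8] M. Hayashi, J. Phys. A **31**, 4633 (1998).

[9] R. D. Gill and S. Massar, Phys. Rev. A **61**, 042312 (2000).

[10] W. Li and J. Liu, "The exact information cost of randomized measurements in quantum metrology," arXiv:2611.00599.

[11] Y. L. Len, T. Gefen, A. Retzker, and J. Kołodyński, Nat. Commun. **13**, 6971 (2022).

[12] S. Zhou, S. Michalakis, and T. Gefen, PRX Quantum **4**, 040305 (2023).

[13] A. S. Aasen and M. Gärttner, "Limitations for adaptive quantum state tomography in the presence of detector noise," arXiv:2601.04020.

[14] G. Bodenhausen, H. Kogler, and R. R. Ernst, J. Magn. Reson. **58**, 370 (1984).

[15] B. T. Polyak and A. B. Juditsky, SIAM J. Control Optim. **30**, 838 (1992).

[16] K. Fan, Proc. Natl. Acad. Sci. USA **35**, 652 (1949).

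[17] R. D. Gill and B. Y. Levit, Bernoulli **1**, 59 (1995).
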